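\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\wS}{\widetilde S}
\newcommand{\wC}{\widetilde C}
\newcommand{\hS}{\widehat S}
\newcommand{\hC}{\widehat C}
\newcommand{\cL}{{\bf L}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}

\title{Fractional Dehn twist coefficients of arbitrary branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

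\begin{document}

\begin{abstract}
Ito and Kawamuro computed the fractional Dehn twist coefficient of a fully ramified branched covering of an open book. We treat all branched coverings. For every closed braid we find the optimal upper and lower bounds for the normalized coefficients of the coverings branched along its powers. For a pseudo-Anosov braid, every rational number strictly between the bounds occurs. We also characterize the coverings for which the formula of Ito and Kawamuro holds at a given boundary component. They need not be fully ramified.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a compact connected oriented surface, $C$ is a component of $\partial S$, and $P$ is a finite set of interior points with $\chi(S\setminus P)<0$. A closed braid $\cL$ in an open book $(S,\phi)$, meeting a page in $P$, is described by its \emph{distinguished monodromy} $\psi\in\MCG(S,P)$, which becomes $\phi$ when $P$ is forgotten. Every $\psi$ arises in this way. The \emph{fractional Dehn twist coefficient} (FDTC) $c(\phi,\cL,C)$ of the braid is the coefficient $c(\psi,C)\in\Q$ of Honda, Kazez and Mati\'c \cite{HKM}.

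Let $\pi:\wS\to S$ be a finite connected covering branched over a subset of $P$, with $\chi(\wS)<0$. Let $\wC$ be a component of $\pi^{-1}(C)$, of degree $d(\pi,\wC)$ over $C$. Call $\psi$ \emph{liftable} if it has a lift that fixes $\partial\wS$ pointwise, and write $\widetilde\psi\in\MCG(\wS)$ for this lift with the marked points forgotten. Then $\widetilde\phi=\widetilde\psi$ is the monodromy of an open book that covers $(S,\phi)$ with branch locus $\cL$. The main theorem of Ito and Kawamuro \cite{IK} gives
\begin{equation}\label{eq:IK}
c(\widetilde\phi,\wC)=c(\phi,\cL,C)/d(\pi,\wC)
\end{equation}
when $\pi$ is \emph{fully ramified}, meaning that the local degree is at least two at every point of $\pi^{-1}(P)$.

This hypothesis excludes many coverings of interest, among them the simple coverings of degree at least three. These are known to behave differently. For instance, Plamenevskaya \cite[Theorem 6.2]{Pl} showed that every contact $3$-manifold is a simple $3$-fold covering along a positive braid, and also along a negative braid. The proof in \cite{IK} lifts invariant foliations, and it breaks down at an unramified point over a one-pronged singularity. We know of no earlier replacement for \eqref{eq:IK} that is valid for all coverings.

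Our aim is to give the best possible replacement. The liftable classes form a subgroup of finite index, so for any $\psi$ we may put
\[
c_\pi(\psi,\wC):=\frac{d(\pi,\wC)}{N}\,c\big(\widetilde{\psi^N},\wC\big)\qquad(N\geq1,\ \psi^N\text{ liftable}).
\]
This does not depend on $N$, and \eqref{eq:IK} says that $c_\pi(\psi,\wC)=c(\psi,C)$. Let $\cV(\psi,C)\subset\Q$ be the set of the numbers $c_\pi(\psi,\wC)$ for all pairs $(\pi,\wC)$ as above.

In Definition~\ref{def:interval} we introduce the \emph{twist interval} $[c^-(\psi,C),c^+(\psi,C)]$. When $S$ is not a disk, it is a bounded interval that records how fast the iterates of an arc spread to the left and to the right in the universal cover of $S$. When $S$ is a disk, it is read off from the Nielsen--Thurston decomposition.

\begin{theorem}\label{thm:main}
Let $\psi\in\MCG(S,P)$.
\begin{enumerate}
\item For every branched covering with $\chi(\wS)<0$, and every $\wC$ over $C$,
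\[ c^-(\psi,C)\leq c_\pi(\psi,\wC)\leq c^+(\psi,C). \]
\item Both bounds are optimal: $\inf\cV(\psi,C)=c^-(\psi,C)$ and $\sup\cV(\psi,C)=c^+(\psi,C)$.
\item If $\psi$ is pseudo-Anosov, then $\cV(\psi,C)$ contains every rational number strictly between the bounds. In particular $\cV(\psi,C)=\Q$ for every pseudo-Anosov braid in the disk.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} fixes the braid and varies the covering. Our second theorem fixes the covering, and finds the exact hypothesis under which \eqref{eq:IK} holds.

\begin{definition}
The covering $\pi$ is \emph{visibly ramified at $\wC$} if, for every embedded arc from $C$ to $P$ with interior disjoint from $P\cup\partial S$, each lift that starts on $\wC$ ends at a point of local degree at least two.
\end{definition}

\begin{theorem}\label{thm:formula}
Let $\chi(\wS)<0$. Formula \eqref{eq:IK} holds at $\wC$ for all liftable $\psi$ if and only if $\pi$ is visibly ramified at $\wC$ or $\chi(S\setminus P)=-1$. In every other case the set of pairs $\big(c(\psi,C),c(\widetilde\psi,\wC)\big)$, with $\psi$ liftable, contains a lattice of rank two in $\R^2$.
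\end{theorem}

There are visibly ramified coverings that are not fully ramified (Example~\ref{ex:visible}). So Theorem~\ref{thm:formula} strictly extends the theorem of Ito and Kawamuro, and it also yields a converse to it (Corollary~\ref{cor:converse}).

Theorem~\ref{thm:formula} is proved in Section~\ref{sec:formula} by comparing orders on arcs. Part (1) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:interval}. Parts (2) and (3) are proved in Section~\ref{sec:realize}. There we turn an intersection of a stable and an unstable prong into an infinite convex flat strip, and then pass to a finite covering by separability in hyperbolic $3$-manifold groups. Section~\ref{sec:app} contains applications, including a bound for the error in \eqref{eq:IK} that can be read off from one arc.

\section{Preliminaries}

\subsection{The FDTC as a translation number}

Give $S\setminus P$ a complete hyperbolic metric of finite area with geodesic boundary. Let $X$ be its universal cover, $F$ the deck group, and $C_X$ a lift of $C$. Adding the limit set to $X$ gives a closed disk $\overline X$. The set $\partial\overline X\setminus\overline{C_X}$ is a line, which we order from left to right as seen from $C_X$. This induces a total order $\prec$ on the set $\cB(X)$ of components of $\partial X$ other than $C_X$.

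Let $t\in F$ be the generator of the stabilizer of $C_X$ that moves points to the right. Let $s$ be the lift of $\psi$ that fixes $C_X$ pointwise. Then $s$ commutes with $t$, and $c(\psi,C)$ is the translation number of $s$ on the line, measured in units of $t$; see \cite[Theorem 4.16]{IK2}, and \cite{Ma} for braids. In particular, for $A\in\cB(X)$ and $n\geq1$,
\begin{equation}\label{eq:test}
t^mA\preceq s^nA\ \Longrightarrow\ c(\psi,C)\geq m/n,\qquad
s^nA\preceq t^mA\ \Longrightarrow\ c(\psi,C)\leq m/n.
\end{equation}
If $s$ moves every point of the line strictly to the right, then $c(\psi,C)>0$, by compactness of the quotient by $t$.

We write $T_\gamma$ for the right-handed Dehn twist along $\gamma$. The FDTC of a product of twists along disjoint curves is the total exponent of the twists along curves parallel to $C$. We also use \cite[Proposition 2.4]{SW}: for a simple closed geodesic $\gamma$, the twist $T_\gamma$ moves every point $z$ of the line weakly to the right, and strictly so if the geodesic from a base point on $C_X$ to $z$ crosses a lift of $\gamma$.

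Isotopies of arcs may slide the endpoints along the boundary. An essential embedded arc is isotopic to a unique geodesic perpendicular to the boundary, and these geodesics realize minimal intersection numbers.

\subsection{Branched coverings}

Given $(\pi,\wC)$, put $d=d(\pi,\wC)$ and write $\wS\setminus\pi^{-1}(P)=X/H$, where $H<F$ has finite index and $C_X$ covers $\wC$. Conversely, every subgroup of finite index defines a branched covering with a chosen boundary component.

If the points of $\pi^{-1}(P)$ are kept as marked points, passing to $\wS$ only replaces $t$ by $t^d$. Hence the equality $c(\widetilde\phi,\widetilde\cL,\wC)=c(\phi,\cL,C)/d$ for the lifted braid, which is the other half of the theorem in \cite{IK}, holds for every covering.

To forget these points, let $Y$ be the universal cover of $\wS$ and lift $X\to\wS$ to $q:X\to Y$. Since $\wS$ is not a disk, $q$ maps $C_X$ homeomorphically onto a boundary line $C_Y$. Define $\cB(Y)$ and $\tilde t$ as before. If $\psi^N$ is liftable, let $\tilde s$ be the lift of $\widetilde{\psi^N}$ that fixes $C_Y$ pointwise. Then
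\begin{equation}\label{eq:equivariance}
q\circ t^d=\tilde t\circ q,\qquad q\circ s^N=\tilde s\circ q .
\end{equation}
Put $D=(\deg\pi)!$. For any curve $\gamma$, the class $T_\gamma^D$ is liftable. Its lift is $\prod T_{\tilde\gamma}^{D/e(\tilde\gamma)}$, where $\tilde\gamma$ runs over the components of $\pi^{-1}(\gamma)$ and $e(\tilde\gamma)$ is the degree of $\tilde\gamma\to\gamma$.

\subsection{Separability}

A subset $Z$ of a group $G$ is \emph{separable} if for every $y\notin Z$ there is a normal subgroup $G_0$ of finite index with $y\notin G_0Z$. Finitely generated subgroups of free groups are separable \cite{Ha}.

By Thurston's theorem \cite{Th}, the mapping torus of a pseudo-Anosov map is hyperbolic. Minasyan and Mineh \cite[Theorem 2.2]{MM}, building on work of Agol \cite{Ag} and Wise \cite{Wise}, proved that products of finitely generated subgroups are separable in finitely generated Kleinian groups. We use the following special case.

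\begin{theorem}\label{thm:sep}
Let $G$ be the fundamental group of the mapping torus of a pseudo-Anosov map of $S\setminus P$. If $K,Z<G$ are finitely generated, then $K$ and $KZ$ are separable in $G$.
\end{theorem}

\section{Coverings that satisfy the formula}\label{sec:formula}

\subsection{Sufficiency}

For $A\in\cB(X)$, let $\hat\alpha_A$ be the common perpendicular of $C_X$ and $A$, and let $\alpha_A$ be its projection to $S\setminus P$. The arcs $\hat\alpha_A$ are pairwise disjoint, and their feet on $C_X$ are ordered according to $\prec$. Call $A$ \emph{simple} if $\alpha_A$ is embedded. Both $s$ and $t$ preserve the set of simple components.

The next lemma is an analogue for arcs of the curve lifting property of Winarski \cite{Wi}.

\begin{lemma}\label{lem:essential}
If $\pi$ is visibly ramified at $\wC$ and $A$ is simple, then $qA\neq C_Y$.
\end{lemma}

\begin{proof}
Otherwise a lift of $\alpha_A$ to $Y$ cuts off a compact disk along $C_Y$. The lifts of $\alpha_A$ are disjoint and locally finite, so we may choose an innermost such disk $E$. It is a branched covering of a component $S_1$ of $S$ cut along $\alpha_A$. Only one lift of $\alpha_A$ occurs in $\partial E$, so the degree is one, and $S_1$ is a disk. Since $\alpha_A$ is essential in $S\setminus P$, the disk $S_1$ meets $P$. An embedded arc in $S_1$ from $C$ to $P$ now lifts to an arc in $E$ from $C_Y$ to an unramified point. This is a contradiction.
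\end{proof}

The following induction is modelled on \cite[Lemma 5.2]{HKM}.

\begin{lemma}\label{lem:monotone}
If $\pi$ is visibly ramified at $\wC$ and $A\preceq B$ are simple, then $qA\preceq qB$.
\end{lemma}

\begin{proof}
Assume $A\prec B$. We use induction on the number $i(A,B)$ of transverse intersections of $\alpha_A$ and $\alpha_B$.

If $i(A,B)=0$, the two arcs are disjoint or have the same image. So the embedded arcs $q\hat\alpha_A$ and $q\hat\alpha_B$ are disjoint or equal. By Lemma~\ref{lem:essential} each has exactly one endpoint on $C_Y$. These endpoints are distinct, and are in the same order as in $X$. Thus the arcs are disjoint and $qA\preceq qB$.

Suppose $i(A,B)>0$. Follow $\hat\alpha_B$ from $C_X$ until it first meets a lift $\hat\alpha'$ of $\alpha_A$. Two perpendiculars to one geodesic do not cross, so $\hat\alpha'$ has no endpoint on $C_X$ or on $B$. Turn left and follow $\hat\alpha'$ to its endpoint, which lies on a component $A'\prec B$. The resulting path starts to the right of $\hat\alpha_A$ and misses it, so $A\preceq A'$.

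The projection of this path is embedded, and it can be pushed off $\alpha_A$. It can also be perturbed so that it meets $\alpha_B$ only at those points of $\alpha_A\cap\alpha_B$ that it passes after the turn. Hence $A'$ is simple, $i(A,A')=0$ and $i(A',B)<i(A,B)$. By induction, $qA\preceq qA'\preceq qB$.
\end{proof}

\subsection{Necessity}

\begin{lemma}\label{lem:twoarcs}
Suppose that $\chi(S\setminus P)\leq-2$ and that $\pi$ is not visibly ramified at $\wC$. Then there are essential embedded arcs $\delta,\kappa$ in $S\setminus P$, not isotopic as unoriented arcs, that have lifts to $Y$ joining $C_Y$ to the same component $A\in\cB(Y)$.
\end{lemma}

\begin{proof}
Let $a$ be an embedded arc from $C$ to $p\in P$ with a lift $\tilde a$ from $C_Y$ to an unramified point. A neighborhood of $\tilde a$ projects homeomorphically.

Suppose first that $S$ is not a disk. Choose an embedded arc $\delta$ starting on $C$, essential in $S$ and disjoint from $a\cup P$. One of its ends is adjacent on $C$ to the foot of $a$. Slide this end across $a$ to obtain $\kappa$. The lifts of $\delta$ and $\kappa$ next to $\tilde a$ end on the same component, which is not $C_Y$ because $\delta$ is essential in $S$. The arcs $\delta$ and $\kappa$ cobound a rectangle whose only marked point is $p$. If they were isotopic in $S\setminus P$, they would also cobound an unmarked rectangle. Then $S$ would be an annulus with one marked point, which is excluded.

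Now let $S$ be a disk, so that $n=|P|\geq3$. Extend $a=a_1$ to disjoint arcs $a_1,\dots,a_n$, in cyclic order, from $C$ to the points $p_1,\dots,p_n$ of $P$. Choose $b_i\in C$ between $a_i$ and $a_{i+1}$, with indices modulo $n$. Let $\delta_i$ be an arc from $b_{i-1}$ to $b_i$ cutting off $a_i$. Let $\epsilon_i$ be an arc from $b_{i-1}$ to $b_{i+1}$ cutting off $a_i\cup a_{i+1}$. Number the lifts of the $b_i$ on $C_Y$ consecutively as $\tilde b_i$, $i\in\Z$, and consider the sequence
\[ \dots,\ \tilde\delta_i,\ \tilde\epsilon_i,\ \tilde\delta_{i+1},\ \tilde\epsilon_{i+1},\ \dots \]
where $\tilde\delta_i$ and $\tilde\epsilon_i$ are the lifts starting at $\tilde b_{i-1}$.

The lift of $\delta_1$ around $\tilde a$ ends on $C_Y$. Not all the $\tilde\delta_i$ do so. Indeed, $C\cup\bigcup\delta_i$ carries $\pi_1(S\setminus P)$, so its preimage is connected and carries $\pi_1(\wS)$. If all the $\tilde\delta_i$ ended on $C_Y$, this preimage would consist of $\wC$ and of arcs homotopic into $\wC$, contradicting $\chi(\wS)<0$.

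Hence there are adjacent terms $\tilde\mu,\tilde\delta$ of the sequence such that $\tilde\mu$ ends on $C_Y$ and $\tilde\delta$ ends on some $A\neq C_Y$. Go backwards along $\tilde\mu$, then along $C_Y$, then along $\tilde\delta$. This path joins $C_Y$ to $A$. Its projection is homotopic in $S\setminus P$ to an embedded arc $\kappa$, which cuts off $p_{i+1}$ for the pair $\{\delta_i,\epsilon_i\}$ and cuts off $p_i$ for the pair $\{\epsilon_i,\delta_{i+1}\}$. As $n\geq3$, the arcs $\mu,\delta,\kappa$ determine three different partitions of $P$. So $\delta$ and $\kappa$ are not isotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Suppose that $\pi$ is visibly ramified at $\wC$ and $\psi$ is liftable. Fix a simple $A$. For $n\geq1$ choose $m$ with $t^{dm}A\preceq s^nA\preceq t^{d(m+1)}A$. Lemma~\ref{lem:monotone} and \eqref{eq:equivariance} give
\[ \tilde t^{\,m}qA\preceq\tilde s^{\,n}qA\preceq\tilde t^{\,m+1}qA . \]
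By \eqref{eq:test}, both $c(\psi,C)/d$ and $c(\widetilde\psi,\wC)$ lie in $[m/n,(m+1)/n]$. Letting $n\to\infty$ proves \eqref{eq:IK}.

If $P$ is empty, every covering is visibly ramified. If $P\neq\emptyset$ and $\chi(S\setminus P)=-1$, then $S\setminus P$ is a pair of pants. A power of $\psi$ is then a product of boundary twists, and \eqref{eq:IK} follows by lifting these twists.

In the remaining case take $\delta,\kappa,A$ from Lemma~\ref{lem:twoarcs}. A regular neighborhood of the union of $\delta$ and the boundary components that it meets is a pair of pants. Let $\Gamma_\delta$ be the union of the geodesics homotopic to its non-peripheral cuffs. The component $Q_\delta$ of $S\setminus(P\cup\Gamma_\delta)$ containing $C$ is a pair of pants, possibly with cusps. Define $\Gamma_\kappa$ and $Q_\kappa$ likewise.

In a pair of pants, two specified cuffs, equal or not, are joined by just one isotopy class of essential embedded arcs. Since $\delta$ and $\kappa$ join the same components of $\partial S$, we get $Q_\delta\neq Q_\kappa$. Each of these pants is determined by its essential arc from $C$ to $C$. Therefore the component of $Q_\delta\cap Q_\kappa$ containing $C$ contains no such arc. This component is $\pi_1$-injective, being a complementary region of geodesics, so it is a collar of $C$ without punctures. Thus every geodesic that leaves $C$ crosses $\Gamma_\delta\cup\Gamma_\kappa$.

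Let $\tau_\delta,\tau_\kappa$ be the products of the right-handed twists along $\Gamma_\delta,\Gamma_\kappa$, and put $\psi=\tau_\delta^D\tau_\kappa^D$. By the result of \cite{SW} quoted above, $\psi$ moves every point of the line strictly to the right. So $c_0:=c(\psi,C)>0$. On the other hand, $\tau_\delta^D$ and $\tau_\kappa^D$ have lifts supported away from $\pi^{-1}(\delta)$ and $\pi^{-1}(\kappa)$, respectively. Both lifts therefore fix $A$, and $c(\widetilde\psi,\wC)=0$ by \eqref{eq:test}. The classes $\psi^jT_C^{Dm}$, for $j,m\in\Z$, give the lattice of pairs $(jc_0+Dm,\ Dm/d)$.
\end{proof}

\begin{corollary}\label{cor:converse}
Suppose $\chi(S\setminus P)\leq-2$ and $\chi(\wS)<0$. Formula \eqref{eq:IK} holds for all liftable $\psi$ at \emph{every} component of $\pi^{-1}(C)$ if and only if $\pi$ is fully ramified.
\end{corollary}

\begin{proof}
Fix an embedded arc from $C$ to $p\in P$. Every point of $\pi^{-1}(p)$ is the endpoint of one of its lifts. So $\pi$ is visibly ramified at every component of $\pi^{-1}(C)$ exactly when it is fully ramified.
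\end{proof}

\begin{example}\label{ex:visible}
Let $S$ be a disk with an odd number $n\geq3$ of marked points. Let $\Omega\subset\mathbb F_3^n$ be the affine span of the standard basis $e_1,\dots,e_n$, and put $\rho_z(y)=2z-y$. Let the $i$th standard generator of $F$ act on $\Omega$ by $\rho_{e_i}$. The action is transitive. It defines a covering of degree $3^{n-1}$ with $\chi(\wS)<0$ and with an unramified point over every point of $P$. The boundary loop acts as $\rho_o$, where $o=e_1-e_2+\dots+e_n$, so the sheet $o$ gives a component $\wC$ of degree one.

The meridian defined by any embedded arc from the base point to $P$ belongs to a basis $y_1,\dots,y_n$ of meridians whose product is the boundary loop. Each $y_i$ acts as some $\rho_{z_i}$. The affine span of the $z_i$ is invariant, hence equals $\Omega$, and so the $z_i$ are affinely independent. Since $o=z_1-z_2+\dots+z_n$, no $z_i$ equals $o$. Thus each $y_i$ moves $o$, and the covering is visibly ramified at $\wC$.

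For $n=3$ the degree is nine and $\wS$ is a five-holed sphere. Examples with an even number of branch points arise by taking the fiber product with the double covering branched at one further point.
\end{example}

The covering associated with $H_1(S\setminus P;\Z/3)$ is fully ramified and has negative Euler characteristic. Hence
\begin{equation}\label{eq:cinV}
c(\psi,C)\in\cV(\psi,C)\quad\text{for every }\psi .
\end{equation}

\section{The twist interval}\label{sec:interval}

From now on we often omit $C$ from the notation. Suppose that $S$ is not a disk. Let $\hS$ be the universal cover of $S$ itself, let $\widehat P$ be the preimage of $P$, and let $\hC$ be the image of $C_X$. The maps $s$ and $t$ induce maps of $\hS$, which we denote by the same letters.

A \emph{crossing arc} is a properly embedded compact arc in $\hS\setminus\widehat P$ from $\hC$ to a different boundary line. For isotopy classes of crossing arcs in $\hS\setminus\widehat P$, write $\alpha\leq\beta$ if they have disjoint representatives with $\alpha$ starting on the left. Equivalently, the geodesic representing $\beta$ either equals the one representing $\alpha$ or lies on its right side. So $\leq$ is a partial order, and it is invariant under $s$ and $t$. Since $t$ acts properly discontinuously, any two crossing arcs satisfy
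\begin{equation}\label{eq:cofinal}
t^{-m}\beta\leq\alpha\leq t^m\beta\quad\text{for all large }m .
\end{equation}

\begin{definition}\label{def:interval}
If $S$ is not a disk, put
\begin{align*}
c^+(\psi,C)&=\inf\{m/n : n\geq1,\ s^n\alpha\leq t^m\alpha\text{ for some crossing arc }\alpha\},\\
c^-(\psi,C)&=\sup\{m/n : n\geq1,\ t^m\alpha\leq s^n\alpha\text{ for some crossing arc }\alpha\}.
\end{align*}
If $S$ is a disk, put $c^+(\psi,C)=c(\psi,C)$ when some positive power of $\psi$ is a power of $T_C$ times a possibly empty product of left-handed twists along disjoint non-peripheral curves. Put $c^+(\psi,C)=+\infty$ otherwise. Define $c^-(\psi,C)$ in the same way, using right-handed twists and $-\infty$.
\end{definition}

The order $\leq$ is in the spirit of the order $\ll_{\sf right}$ of \cite{IK3}. Definition~\ref{def:interval} is also an isotopy-invariant analogue of the rotation interval of an annulus homeomorphism; see \cite{BCLP} for the relation between rotation intervals and disjoint arcs.

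Replacing $\psi$ by $\psi^nT_C^{-m}$, with $n\geq1$, transforms $c$, $c^\pm$ and each $c_\pi$ by $r\mapsto nr-m$. Also $c^+(\psi^{-1})=-c^-(\psi)$ and $\cV(\psi^{-1})=-\cV(\psi)$. We may therefore pass to powers freely, and we only need to discuss $c^+$.

If $S$ is not a disk, $r>c^+(\psi)$, and $\alpha$ is any crossing arc, then
\begin{equation}\label{eq:anyarc}
s^n\alpha\leq t^m\alpha\quad\text{for all large $n$ and all }m\geq rn .
\end{equation}
Indeed, choose $\beta$ with $s^{n_0}\beta\leq t^{m_0}\beta$ and $m_0/n_0<r$. Iterate this inequality, and compare $\beta$ with $\alpha,s\alpha,\dots,s^{n_0-1}\alpha$ by \eqref{eq:cofinal}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $S$ is not a disk. The map $\pi$ lifts to a branched covering $Y\to\hS$ that takes $C_Y$ homeomorphically onto $\hC$. A crossing arc $\alpha$ has a unique lift starting on $C_Y$. This lift is embedded, and ends on a component $A(\alpha)\in\cB(Y)$ that depends only on the isotopy class of $\alpha$. Disjoint arcs have disjoint lifts, so $\alpha\leq\beta$ implies $A(\alpha)\preceq A(\beta)$.

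Let $\psi^N$ be liftable and suppose $s^n\alpha\leq t^m\alpha$. Then $s^{ndN}\alpha\leq t^{mdN}\alpha$, so $\tilde s^{\,nd}A(\alpha)\preceq\tilde t^{\,mN}A(\alpha)$. By \eqref{eq:test}, $c_\pi(\psi,\wC)\leq m/n$.

If $S$ is a disk and $c^+(\psi)$ is finite, we may assume $\psi=T_C^m\prod T_\gamma^{n_\gamma}$, with disjoint non-peripheral curves $\gamma$ and all $n_\gamma<0$. For any such product, whatever the signs, lifting the twists gives
\begin{equation}\label{eq:multitwist}
c_\pi(\psi,\wC)=m+d\sum_{\tilde\gamma}\frac{n_\gamma}{e(\tilde\gamma)},
\end{equation}
where the sum is over the lifts $\tilde\gamma$ that are parallel to $\wC$ in $\wS$. In the present case this is at most $m=c(\psi)$.
\end{proof}

With \eqref{eq:cinV} this gives $c^-\leq c\leq c^+$. If $S$ is not a disk, then $c^\pm$ are finite by \eqref{eq:cofinal}.

\section{Coverings with prescribed FDTC}\label{sec:realize}

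\subsection{Flat structures and triangles}

In this subsection and the next, $\psi$ is pseudo-Anosov and $c(\psi)=0$. We recall some standard facts; see \cite{FM,CB}.

The class $\psi$ is freely isotopic to a homeomorphism $\Phi$ of $(S,P)$ that is affine for a singular flat metric. It stretches horizontal lengths by $\lambda>1$ and vertical lengths by $\lambda^{-1}$. In this metric each boundary component has length zero: it is the circle of directions at a cone point. Cone angles away from $P\cup\partial S$ are at least $2\pi$. No horizontal or vertical segment has both ends in the set of cone points, marked points and boundary points. Every infinite half-leaf is dense. The same holds in finite unbranched coverings of $S$.

Let $\cO$ be the flat metric completion of the interior of $X$. It is obtained from $X$ by collapsing each boundary line to a point and adding a point for each cusp. It is a simply connected piecewise Euclidean complex with finitely many shapes, whose vertex links are lines or circles of length at least $2\pi$. So $\cO$ is CAT(0) \cite[Chapter II.5]{BH}. In particular geodesics are unique, and local geodesics are geodesics.

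We now let $s$ be the lift of $\Phi$ obtained by lifting the free isotopy. This does not change its action on $\cB(X)$ or on classes of crossing arcs. Horizontal and vertical prongs alternate along $C_X$, and $s$ preserves each of them because $c(\psi)=0$. Fix a vertical prong $v$. Let $u$ be the horizontal prong immediately to its right, and put $u_k=t^{-k}u$. For $k\geq1$ the prong $u_k$ lies to the left of $v$. We write $v[0,b]$ for the initial segment of length $b$, and we use the same names for the projections of prongs.

\begin{definition}
Let $k\geq1$. A \emph{$k$-triangle with sides $a,b$} is a disk $\Delta$ with three corners, together with a map $f:\Delta\to S$, such that:
\begin{itemize}
\item $f$ is an orientation-preserving local embedding, apart from finitely many interior branch points over $P$;
\item the three sides trace out the projections of $u_k[0,a]$, of $v[0,b]$, and of the segment of $C_X$ between these prongs;
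\item the last side, called the \emph{base}, equals $f^{-1}(\partial S)$;
\item the angle at the opposite corner, called the \emph{tip}, is $\pi/2$.
\end{itemize}
\end{definition}

These are flat counterparts of the boundary $P$-bigons of \cite{IK3}.

\begin{lemma}\label{lem:triangles}
Let $r\in\Q$ with $0<r<c^+(\psi)$. For all large $M$ such that $k=rM$ is an integer, there is a $k$-triangle with sides $a_M,b_M$, and these can be chosen so that $a_Mb_M\lambda^{-M}\to0$.
\end{lemma}

\begin{proof}
\noindent{\bf Case 1:} $S$ is not a disk.

Choose a finite unbranched covering of $S$ with at least two boundary components. In this covering $v$ is dense, so it meets a short initial segment of a horizontal prong at another boundary component. Follow $v$ to the first such intersection, and then follow that segment to the boundary. Lifting to $\hS$ gives a crossing arc $\alpha$ that consists of $v[0,b_0]$ and a horizontal tail. Similarly, there is a crossing arc $\beta$ that consists of $u[0,a_0]$ and a vertical tail. Fix $m$ with $\alpha\leq t^m\beta$.

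Put $N=\lfloor(k+m)/c^+(\psi)\rfloor+1$ and $\beta'=t^{-k}s^N\beta$. The arc $\beta'$ consists of $u_k[0,\lambda^Na_0]$ and a vertical tail, and it starts to the left of $\alpha$. It must meet $\alpha$. Otherwise $\beta'\leq\alpha\leq t^m\beta$, which gives $c^+(\psi)\leq(k+m)/N$, contrary to the choice of $N$.

The horizontal parts of $\alpha$ and $\beta'$ lie on different prongs, so they are disjoint. The same is true of the vertical parts. The tail of $\beta'$ is an initial segment of a vertical prong, with length tending to zero as $M\to\infty$. So for large $M$ it misses the tail of $\alpha$, even after projection to $S$.

Hence the first point $z$ of $\beta'$ on $\alpha$ lies on $u_k[0,\lambda^Na_0]$ and in the interior of $v[0,b_0]$. The initial segments up to $z$, together with a segment of $\hC$, bound a disk in $\hS$. This disk lies on one side of $\alpha$, so its angle at $z$ is $\pi/2$. It is a $k$-triangle with $a_Mb_M\leq a_0b_0\lambda^N$. Finally $M-N\to\infty$, because $r<c^+(\psi)$.

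\medskip
\noindent{\bf Case 2:} $S$ is a disk.

By density there are segments $u[0,a]$ and $v[0,b]$ in $S$ that meet only at their common endpoint $z$. Their union divides $S$ into two disks, with angles $\pi/2$ and $3\pi/2$ at $z$. The first disk lies on the side of $u$ from which $v$ arrives.

Beyond $z$, the prong $v$ enters the second disk. It can leave this disk only through $u[0,a]$, and it does leave, by density. At that moment it arrives from the other side of $u$. Truncating both prongs there gives a new pair of segments that meet only at their endpoint. So we may assume that the disk $\Delta$ with angle $\pi/2$ lies to the right of $u$. Its base runs rightwards from $u$ to $v$, and hence $\Delta$ is a $1$-triangle.

The disk $\Delta$ meets $P$, since otherwise it would lift to $X$ and give two geodesics in $\cO$ with the same endpoints. Choose an embedded arc in $\Delta$ from the base to a point of $P$, missing the other points of $P$. Cut $\Delta$ and $k-1$ copies of $S$ along this arc, and reglue them cyclically. The result is a disk with the same two prong sides, whose base makes $k-1$ more turns around $C$. This is a $k$-triangle whose sides $a,b$ do not depend on $k$.
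\end{proof}

\subsection{From a triangle to a covering}

Consider a quadrant between adjacent prongs at $C_X$, with flat coordinates $\xi,\eta\geq0$. There is $\varepsilon>0$, depending only on $\Phi$, such that every rectangle $[0,x_1]\times[0,x_2]$ with $x_1x_2\leq\varepsilon$ embeds in the quadrant, and contains no singular or added point of $\cO$ except the origin. Indeed, this holds for a small square in each of the finitely many quadrants modulo $t$, and we may apply powers of $s$.

\begin{proposition}\label{prop:fan}
Suppose that there is a $k$-triangle with sides $a,b$. If $\Lambda=\lambda^M$ satisfies $\Lambda\geq2$ and $4ab\leq\varepsilon\Lambda$, then $k/M\in\cV(\psi)$.
\end{proposition}

\begin{proof}
Let $f:\Delta\to S$ be the triangle. The group $G=\langle F,s\rangle$ is the fundamental group of the mapping torus. Put $g=t^{-k}s^M$. Then $gv$ is the vertical prong immediately to the left of $u_k$. In the quadrant between them, use coordinates with $u_k$ as the $\xi$-axis and $gv$ as the $\eta$-axis. Put
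\[
x=(x_1,x_2)=\Big(\frac{a\Lambda}{\Lambda-1},\ \frac{b}{\Lambda-1}\Big),\qquad R=[0,x_1]\times[0,x_2].
\]
Since $x_1x_2\leq4ab/\Lambda\leq\varepsilon$, the rectangle $R$ embeds as above.

Let $z_u,z_v\in X$ be the endpoints of $u_k[0,a]$ and $v[0,b]$. Then $z_u=(a,0)$ and $gz_v=(0,b/\Lambda)$. Let $\Theta\subset R$ be the right triangle spanned by these two points and the origin, and let $e$ be its hypotenuse. In $X$, the origin of $\Theta$ is a segment of $C_X$, which we call its base.

\medskip
\noindent{\bf Step 1:} A convex strip.

For $j\in\Z$ take copies $\Delta_j$ of $\Delta$ and $\Theta_j$ of $\Theta$. Map them to $S$ by $f$ and by the projection, respectively, followed by $\Phi^{jM}$. Glue $\Theta_j$ to the horizontal side of $\Delta_j$ and to the vertical side of $\Delta_{j+1}$. The maps agree along these sides. We obtain a strip $\Sigma\cong\R\times[0,1]$ with a map to $S$, and we pull back the flat metric. The bases form one boundary line of $\Sigma$. The hypotenuses form the other, which we call the \emph{top}.

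The top has corners only at the tips. At the tip of $\Delta_j$ the interior angle is $\pi/2+\theta+\theta'$, where $\theta$ and $\theta'$ are angles of $\Theta_j$ and $\Theta_{j-1}$ with
\[ \tan\theta=\frac{b}{a}\,\Lambda^{-2j-1},\qquad \tan\theta'=\frac{a}{b}\,\Lambda^{2j-1}. \]
The product of the tangents is $\Lambda^{-2}<1$. So $\theta+\theta'<\pi/2$, and the interior angle is less than $\pi$.

Remove the preimage of $P$ from $\Sigma$ and let $\Sigma'$ be the universal cover of the result. Lift the map to $\Sigma'\to X$ so that one lift of $\Theta_0$ maps to $\Theta$ by the identity. We claim that this lift is injective.

It suffices to check this over each compact part $\Delta_{-n}\cup\Theta_{-n}\cup\dots\cup\Delta_n$, since the universal covers of these parts, punctured as above, exhaust $\Sigma'$. The completion of such a universal cover is a piecewise Euclidean complex with finitely many shapes, hence a geodesic space, and it maps to $\cO$. The induced maps on links are as follows.
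\begin{itemize}
\item At interior points, including the added points over $P$, they are isometries.
\item At a collapsed base, an interval is embedded in a line.
\item At any other boundary point, an interval of length at most $\pi$ is embedded in a circle of length $2\pi$.
\end{itemize}
All these maps preserve distances. Thus geodesics map to local geodesics of $\cO$, which have distinct endpoints. The map of completions is therefore injective. The second item gives injectivity on each base as well, and the claim follows.

We regard $\Sigma'$ as a subset of $X$. Let $H_0<F$ be the image of $\pi_1(\Delta\setminus f^{-1}(P))$, with the base of $\Delta$ lifted to $C_X$ between $u_k$ and $v$. The deck group of $\Sigma'$ is
\[ H_\infty=\langle g^jH_0g^{-j}:j\in\Z\rangle . \]
The group $K=\langle H_0,g\rangle$ is finitely generated, preserves $\Sigma'$, and satisfies $K\cap F=H_\infty$.

\medskip
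\noindent{\bf Step 2:} A fixed point outside the strip.

The points $z_u$ and $z_v$ are lifts of the tip to the same lift of $\Delta\setminus f^{-1}(P)$. So $z_v=wz_u$ for some $w\in H_0$. Put $h=gw\in K$. It takes the corner $\{\xi\leq a,\ \eta\leq0\}$ at $z_u$, which lies over $\Delta_0$, to the corner $\{\xi\leq0,\ \eta\leq b/\Lambda\}$ at $gz_v$, which lies over $\Delta_1$. Hence, near $z_u$,
\[ h(\xi,\eta)=\big(\Lambda(\xi-a),\ (\eta+b)/\Lambda\big). \]
This formula takes $[a,x_1]\times[0,x_2]$ onto $[0,x_1]\times[b/\Lambda,x_2]$. Both rectangles lie in $R$ and avoid the origin, so the formula holds on the whole first rectangle. Therefore $h$ fixes the regular point $x$ and preserves its four half-leaves. These half-leaves are infinite, because $h$ rescales them.

The line $\ell=\bigcup_jh^je$ is a lift of the top of $\Sigma$. Join $x$ to a point of $e$ by the straight segment in $R$. The horizontal and vertical extents of these segments are bounded away from zero. Their images under $h^j$ are geodesics whose lengths tend to infinity with $|j|$, so $\ell$ is properly embedded in $X$. The segments $h^je$ are seen from $x$ in angular intervals with disjoint interiors, all inside the open quadrant at $x$ that faces $R$.

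Let $W$ be the closed side of $\ell$ containing $x$. It contains the other three quadrants at $x$, whereas $\Theta$ lies on the opposite side of $\ell$. Since $\Sigma'\setminus\ell$ is connected, $\Sigma'\cap W=\ell$. We claim that
\begin{equation}\label{eq:disjoint}
y(\Theta\cup W)\cap(\Theta\cup W)=\emptyset\qquad\text{for all }y\in H_\infty\setminus\{1\}.
\end{equation}
The set $\Theta\cup\ell$ is a lift of a simply connected subset of the punctured strip, so it is disjoint from its image under $y$. It follows that $y(\Theta\cup\ell)$ misses $W$, and that $\Theta\cup\ell$ misses $yW$. The connected set $W$ misses the frontier $y\ell$ of $yW$ and contains points outside $yW$. So it misses $yW$, which proves \eqref{eq:disjoint}.

Consider the horizontal half-leaf at $x$ that points away from $R$. As for any lift of a pseudo-Anosov map that preserves an unstable half-leaf of a fixed point, its endpoint $\zeta\in\partial\overline X$ is an attracting fixed point of $h$. It is not an endpoint of a boundary line, since $h$ cannot fix a second point of $\cO$. So boundary lines accumulate at $\zeta$ from both sides. The two quadrants adjacent to the half-leaf lie in $W$. We can therefore choose boundary lines $A_1,A_2$ such that
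\begin{equation}\label{eq:order}
A_1\prec hA_1\prec hA_2\prec A_2
\end{equation}
and all four lie in $W$. By \eqref{eq:disjoint} these four lines are in different $H_\infty$-orbits. The orbit of $C_X$ lies in $\Sigma'$, so it is a fifth orbit.

\medskip
\noindent{\bf Step 3:} A finite covering.

We use separability in the manner of Scott \cite{Sc}. Choose a compact embedded tree $E\subset\Theta\cup W$ that meets $\partial X$ exactly in its leaves, with one leaf on each of the five lines.

Only finitely many $y\in F\setminus\{1\}$ satisfy $yE\cap E\neq\emptyset$, and by \eqref{eq:disjoint} none of them lies in $K$. For each pair $A,A'$ of the five lines that lie in one $F$-orbit, choose $y\in F$ with $A'=yA$. Then $y\notin KZ_A$, where $Z_A$ is the cyclic stabilizer of $A$ in $F$, because $K\cap F=H_\infty$. By Theorem~\ref{thm:sep} there is a normal subgroup $G_0<G$ of finite index such that these finitely many exclusions remain true with $G_0K$ in place of $K$.

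Let $H=G_0K\cap F$, and let $(\pi,\wC)$ be the associated branched covering. Then $E$ embeds in $\wS$, and the five lines cover five different components of $\partial\wS$. In particular $\chi(\wS)<0$. The map $q$ embeds $E$ in $Y$ and preserves the cyclic order at its vertices. So it preserves the order \eqref{eq:order}.

Since $H_0<H$, the map $f$ lifts to $\Delta\to\wS$. As $\Delta$ is a disk, $w$ is trivial in $\pi_1(\wS)$, that is, $q\circ w=q$. The element $g$ normalizes $H$, so it induces a homeomorphism $\bar g$ of $Y$ that preserves $C_Y$ and satisfies $\bar g\circ q=q\circ g=q\circ h$. Thus
\[ qA_1\prec\bar g\,qA_1,\qquad \bar g\,qA_2\prec qA_2 . \]
The same inequalities hold for all positive powers of $\bar g$.

Choose $j\geq1$ such that $d$ divides $jk$ and $\psi^{jM}$ is liftable. By \eqref{eq:equivariance} with $N=jM$, the map $\bar g^{\,j}$ acts on $\cB(Y)$ as $\tilde t^{\,-jk/d}\tilde s$. The two implications in \eqref{eq:test} give $c(\widetilde{\psi^{jM}},\wC)=jk/d$. Hence $c_\pi(\psi,\wC)=k/M$.
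\end{proof}

\subsection{Optimality of the twist interval}

\begin{lemma}\label{lem:restrict}
Let $S'\subset S$ be a connected $\pi_1$-injective subsurface containing $C$, and let $P'\subset P\cap S'$ with $\chi(S'\setminus P')<0$. Suppose that a representative of $\psi$ preserves $S'$ and $P'$ and fixes $\partial S'$ pointwise. Then the induced class $\psi'\in\MCG(S',P')$ satisfies $\cV(\psi')\subset\cV(\psi)$.
\end{lemma}

\begin{proof}
A covering $\wS'\to S'$ branched over a subset of $P'$ is also branched over a subset of $P$. This settles the case $S'=S$, so we may assume that $S$ is not a disk. The covering corresponds to a subgroup $H'$ of finite index in $F'=\pi_1(S'\setminus P)<F$. By \cite{Ha} there is $H<F$ of finite index with $H\cap F'=H'$.

In the associated covering $\wS$, the component of the preimage of $S'$ containing $\wC$ is $\wS'$. Its boundary curves cover homotopically nontrivial curves of $S$, so $\wS'$ is $\pi_1$-injective in $\wS$. Hence $\chi(\wS)<0$, and the universal cover of $\wS'$ embeds in $Y$ compatibly with $\tilde s$ and $\tilde t$. The two translation numbers agree, since both can be computed at a limit point of this subsurface.
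\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
By part (1) and symmetry, for (2) it suffices to show $\sup\cV(\psi)\geq c^+(\psi)$.

\medskip
\noindent{\bf Case 1:} $\psi$ is pseudo-Anosov.

Replace $\psi$ by $\psi^nT_C^{-m}$ so that $c(\psi)=0$. By Lemma~\ref{lem:triangles} and Proposition~\ref{prop:fan}, $\cV(\psi)$ contains all rational numbers in $(0,c^+(\psi))$. Applying this to $\psi^{-1}$ gives those in $(c^-(\psi),0)$, and $0\in\cV(\psi)$ by \eqref{eq:cinV}. This proves (3), and (2) in this case.

\medskip
\noindent{\bf Case 2:} $\psi$ is periodic.

A power of $\psi$ is a product of boundary twists. So $c^+(\psi)=c(\psi)$, and \eqref{eq:cinV} applies.

\medskip
In the remaining cases $\psi$ is reducible. After taking a power, we may represent it by a map that fixes $P$ pointwise, fixes the boundaries of disjoint annuli around the curves of the canonical reduction system pointwise, and is periodic or pseudo-Anosov on each complementary piece.

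\medskip
\noindent{\bf Case 3:} $\psi$ is reducible and $S$ is not a disk.

Remove the open annuli around those reduction curves that do not bound disks in $S$. Let $Z_0,\dots,Z_l$ be the components that one meets in turn when starting from $C$ and crossing the reduction curves parallel to $C$ in $S$. Then $Z_0,\dots,Z_{l-1}$ are annuli. Either $\chi(Z_l)<0$, or $S$ is an annulus and $Z_l$ contains its other boundary component.

Let $S_i$ be the union of $Z_0,\dots,Z_i$ and the annuli between them. In $Z_i$, consider the maximal disks bounded by reduction curves. Let $P_i$ consist of one marked point from each of these disks, and of all the marked points of $Z_i$ outside them. The induced class $\psi_i\in\MCG(S_i,P_i)$ is periodic or pseudo-Anosov. By Cases 1 and 2 and Lemma~\ref{lem:restrict},
\[ \sup\cV(\psi)\geq\max_ic^+(\psi_i). \]
It remains to show that $c^+(\psi)\leq r$ whenever $r>\max_ic^+(\psi_i)$.

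Let $\widehat Z_i\subset\hS$ be the $t$-invariant lift of $Z_i$. Since $S_i\setminus Z_i$ is a collar disjoint from $P_i$, the number $c^+(\psi_i)$ can be computed from the action of $s$ and $t$ on $\widehat Z_i$. Choose crossing arcs $\alpha_i$ of $\widehat Z_i$ that avoid the lifted disks, and join them across the unmarked strips between the $\widehat Z_i$. Let $J$ be the boundary line of $\widehat Z_l$ on which $\alpha_l$ ends. If $J\not\subset\partial\hS$, add a tail beyond $J$ that reaches $\partial\hS$. This gives a crossing arc $\alpha$ of $\hS$.

By \eqref{eq:anyarc}, for large $n$ and $m\geq rn$ we have $s^n\alpha_i\leq t^m\alpha_i$ for all $i$. Each disk contains one point of $P_i$, so these arcs can be made disjoint by isotopies in the complement of the disks. In each strip, the two connecting arcs then have their endpoints in the same order on both sides, and they can be straightened to be disjoint. If there is a tail, then $\chi(Z_l)<0$ and the lines $t^mJ$ are distinct. So $s^nJ\neq t^mJ$ for all but at most one $m$, and then the two tails lie in different components of $\hS\setminus\widehat Z_l$.

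Thus $s^n\alpha\leq t^m\alpha$ for some $m\leq rn+2$. Letting $n\to\infty$ gives $c^+(\psi)\leq r$.

\medskip
\noindent{\bf Case 4:} $\psi$ is reducible and $S$ is a disk.

Suppose that some piece is pseudo-Anosov. Keep the marked points of this piece, and one marked point inside each of its inner boundary curves. Forgetting the other points gives a pseudo-Anosov braid. So $\cV(\psi)=\Q$ by Case 1 and Lemma~\ref{lem:restrict}.

Otherwise we may assume $\psi=T_C^m\prod T_\gamma^{n_\gamma}$, with disjoint, non-isotopic, non-peripheral curves. If no $n_\gamma$ is positive, then $c^+(\psi)=c(\psi)$ and \eqref{eq:cinV} applies. Suppose $n_\gamma>0$. Choose marked points $p_1,p_2$ inside $\gamma$ that no smaller curve of the system encloses together. Choose $p_3$ outside $\gamma$ and inside every larger curve that encloses $\gamma$. Forgetting the other points turns $\psi$ into $T_C^{m'}T_\gamma^{n_\gamma}$ for some $m'$.

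Take the $j$-fold cyclic covering branched at $p_3$. Follow it by the $3$-fold cyclic covering with equal local monodromies at the two marked points inside one lift of $\gamma$. The result is a one-holed torus with $d=3j$. One lift of $\gamma$ has degree three and is parallel to the boundary, and the other lifts bound disks. By \eqref{eq:multitwist}, $c_\pi(\psi,\wC)=m'+jn_\gamma$. Hence $\sup\cV(\psi)=+\infty$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The error in the formula}

\begin{corollary}\label{cor:arc}
Let $\alpha\subset S\setminus P$ be a properly embedded arc that starts on $C$ and is essential in $S$. Suppose that $\psi(\alpha)$ is isotopic in $S\setminus P$ to an arc meeting $\alpha$ in $i$ points. Then every open book branched covering along $\cL$ with $\chi(\wS)<0$ satisfies
\[
\left|\,c(\widetilde\phi,\wC)-\frac{c(\phi,\cL,C)}{d(\pi,\wC)}\right|\leq\frac{i+1}{d(\pi,\wC)} .
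\]
\end{corollary}

\begin{proof}
Lift $\alpha$ to a crossing arc $\hat\alpha$. The translates $t^j\hat\alpha$ are disjoint and separate $\hS$, and after isotopy $s\hat\alpha$ meets at most $i$ of them. So $t^j\hat\alpha\leq s\hat\alpha\leq t^{j+i+1}\hat\alpha$ for some $j$. The twist interval therefore has length at most $i+1$. It contains both $c(\psi,C)$ and $c_\pi(\psi,\wC)$.
\end{proof}

\begin{corollary}
Formula \eqref{eq:IK} holds for all branched coverings with $\chi(\wS)<0$ and all liftable powers of $\psi$ if and only if $c^-(\psi,C)=c^+(\psi,C)$. For a braid in the disk, this happens exactly when the braid is periodic.
\end{corollary}

\begin{proof}
This follows from Theorem~\ref{thm:main}(2), \eqref{eq:cinV} and Definition~\ref{def:interval}.
\end{proof}

\subsection{Overtwisted coverings}

An open book with a negative FDTC supports an overtwisted contact structure \cite{HKM}. So Theorem~\ref{thm:main}(2) gives the following.

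\begin{corollary}
If $c^-(\psi,C)<0$, then for some $N\geq1$ the closed braid with distinguished monodromy $\psi^N$ has an open book branched covering that supports an overtwisted contact structure. This applies to every braid in the disk that has a pseudo-Anosov piece, however large its FDTC is.
\end{corollary}

For a pseudo-Anosov class, Theorem~\ref{thm:main} determines the set $\cV(\psi,C)$ apart from at most two points, which we have not been able to decide.

\begin{question}
Let $\psi$ be pseudo-Anosov, and suppose that $S$ is not a disk. Do the endpoints $c^\pm(\psi,C)$ always belong to $\cV(\psi,C)$?
\end{question}

\end{document}
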